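\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{thm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sN}{\mathcal{N}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\title{The cotangent algebra in Kodaira dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that finite generation of the canonical ring does not extend to Campana's algebra of all holomorphic covariant tensors. It fails even for a simply connected projective manifold of Kodaira dimension zero, on whose minimal model every tensor is parallel. The reason is that a ring of Nagata's type, recording the plane curves with assigned multiplicities at general points, occurs as a ring of invariants of the tensors on such a manifold. We also show that $2^{n-1}$ is, for every $n\geq 2$, the largest order of the fundamental group of a projective $n$-fold with Kodaira dimension zero and non-zero holomorphic Euler characteristic.
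\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Birkar, Cascini, Hacon and McKernan \cite{BCHM}, the canonical ring of a nonsingular complex projective variety $X$ is finitely generated. Pluricanonical forms are only a small part of the tensors that are preserved by birational maps. In the appendix to \cite{Taj}, Campana collects all holomorphic covariant tensors in the \emph{cotangent algebra}
$$
\Omega(X):=\bigoplus_{m\geq 0}H^0\bigl(X,(\Omega^1_X)^{\otimes m}\bigr).
$$
It is a birational invariant which, unlike the canonical ring, is functorial for all dominant rational maps.

The subject of \cite{Taj} is the extent to which $K_X$ controls these tensors. Let $\kappa^+(X)$ be the largest Iitaka dimension of the determinant of a non-zero coherent subsheaf of some $\Omega^p_X$ with $p>0$. Campana conjectured that $\kappa^+(X)=\kappa(X)$ whenever $\kappa(X)\geq0$, and reduced this to the existence of good minimal models \cite[Prop.~3.10]{Ca95}. Taji proved the equality in dimension four, together with its analogue for line subsheaves of arbitrary tensor powers. It now holds in every dimension, thanks to the following recent result.

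\begin{thm}[\protect{Existence of good minimal models, cf.~\cite{OAI} and \cite[Thm.~1.1]{HJL}}]\label{gmm}
A nonsingular complex projective variety with pseudo-effective canonical divisor has a good minimal model.
\end{thm}

This leaves the structure of the algebra itself. We call $\Omega(X)$ \emph{finitely generated} if all of its elements can be obtained from finitely many of them by tensor products, permutations of the factors and linear combinations. When $c_1(X)=0$, Yau's theorem \cite{Yau} and the Bochner principle identify $\Omega(X)$ with the invariant tensors of a group of unitary transformations. It is then finitely generated, by the theorems of Hilbert and Weyl. Since Theorem~\ref{gmm} provides a $K$-trivial model for every variety of Kodaira dimension zero, and the Bochner principle holds on that model \cite{GGK}, one is led to the following question.

\begin{question}
Is $\Omega(X)$ finitely generated when $\kappa(X)=0$?
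\end{question}

The answer is yes after inverting a single pluricanonical form (see Proposition~\ref{localised}). Our main result is that without this localisation the answer is no.

\begin{thm}\label{main}
Let $n\geq 37$.

(i). There is a nonsingular projective variety $X$ of dimension $n$ with $\kappa(X)=0$ whose cotangent algebra is not finitely generated.

(ii). For $n=37$ one can take $X$ simply connected and with $\chi(X,\sO_X)\neq0$.
\end{thm}

We deduce this from an exact computation. For $N\geq1$ put
$$
R_N(X):=\bigoplus_{m\geq0}H^0\bigl(X,\Sym^m(\Omega^1_X\otimes\C^N)\bigr).
$$
This is the commutative ring of regular functions on the total space of $T_X^{\oplus N}$, spanned by the values of covariant tensors on $N$ tangent vectors.

Next let $P$ be the polynomial ring in the coordinates of $r+1$ vectors $x,p_1,\dots,p_r\in\C^3$. For non-zero $\varphi\in P$, let $m_i(\varphi)$ be the order of vanishing of $\varphi$ along the locus $x\wedge p_i=0$. If $\varphi$ is homogeneous in $x$, it defines a plane curve over the field $\C(p_1,\dots,p_r)$, and $m_i(\varphi)$ is the multiplicity of this curve at $[p_i]$. Set $m_i(0)=\infty$ and
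$$
\sN_r:=\bigoplus_{a\in\Z^r}\{\varphi\in P \mid m_i(\varphi)\geq a_i\text{ for all }i\}\cdot u^a\ \subset\ P[u_1^{\pm1},\dots,u_r^{\pm1}].
$$
This is the Cox ring of the plane blown up at $r$ points, with the points regarded as variables. Rings of this kind underlie Nagata's counterexample to Hilbert's fourteenth problem \cite{Na59}, in the form given to it by Mukai \cite{Muk}.

\begin{thm}\label{general}
For every $r\geq2$ there is a simply connected nonsingular projective variety $X_r$ of dimension $4r+1$, with $\kappa(X_r)=0$, and an algebraic action of $H=\SL_3(\C)^r$ on the graded ring $R_3(X_r)$ such that
$$
R_3(X_r)^H\cong\sN_r.
$$
If $r$ is odd, then $\chi(X_r,\sO_{X_r})=2^{3r+1}$.
\end{thm}

The variety $X_r$ resolves the quotient of a power of an elliptic curve by $r$ commuting changes of sign. Quotients of abelian varieties were studied by Ueno \cite{Uen} and by Koll\'ar and Larsen \cite{KL}. The work closest to ours is Campana's \cite{Ca22}. He shows that on smooth models of such quotients, and more generally of klt varieties with $c_1=0$, the growth of the \emph{symmetric} differentials, that is of $R_1$, is determined by the fundamental group. For the varieties considered here $R_2$ is still finitely generated (Remark~\ref{tworows}), so three vectors is where the behaviour changes.

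The proofs of Theorems~\ref{main} and~\ref{general} are elementary and do not use Theorem~\ref{gmm}. Their scope is also much narrower than that of Theorem~\ref{gmm}. They show a limit to what minimal models imply about $\Omega(X)$, but we do not know that finite generation was ever stated as a conjecture, and we do not decide it in dimension four.

The application given in \cite{Taj} is that a fourfold with $\kappa=0$ and $\chi(\sO)\neq0$ has finite fundamental group. A quotient of the same kind as $X_r$ determines how large this group can be.

\begin{thm}\label{order}
Let $n\geq2$. Among nonsingular projective varieties $X$ of dimension $n$ with $\kappa(X)=0$ and $\chi(X,\sO_X)\neq0$, the largest order of $\pi_1(X)$ is $2^{n-1}$.
\end{thm}

Here the upper bound is Campana's argument from \cite{Ca95}, made unconditional by Theorem~\ref{gmm}. We contribute only the examples attaining it (see the appendix).

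\section{The Bochner principle and extension of tensors}

We begin with two formal facts. First, if tensors $\sigma_1,\dots,\sigma_s$ generate $\Omega(X)$, then the finitely many functions
$$
(v_1,\dots,v_N)\longmapsto\sigma_i(v_{\alpha_1},\dots,v_{\alpha_m}),\qquad m=\deg\sigma_i,\quad 1\leq\alpha_j\leq N,
$$
generate the ring $R_N(X)$. So it is enough to find one $N$ for which this ring is not finitely generated. Second, covariant tensors pull back under morphisms. By Hartogs' theorem they also pull back, injectively, under dominant rational maps of nonsingular projective varieties.

In Kodaira dimension zero, the only obstacle to finite generation lies along the exceptional divisors over the minimal model. This follows from the singular Bochner principle.

\begin{thm}[\protect{Bochner principle, cf.~\cite[Thm.~A]{GGK}}]\label{bochner}
Let $Y$ be a projective klt variety with $K_Y\equiv0$, equipped with the singular Ricci-flat K\"ahler metric in an ample class. Evaluation at a smooth point identifies the holomorphic tensors on $Y_{\rm reg}$ with the tensors invariant under the holonomy group.
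\end{thm}

\begin{prop}\label{localised}
Let $X$ be a nonsingular projective variety of dimension $n$ with $\kappa(X)=0$. Let $\sigma$ be a non-zero section of $mK_X$ with $m>0$, viewed in $R_n(X)$. Then $R_n(X)[\sigma^{-1}]$ is finitely generated.
\end{prop}

\begin{proof}
By Theorem~\ref{gmm} we may assume that $X$ is a resolution of a terminal variety $Y$ with $K_Y\sim_{\mathbb Q}0$. The ring $R_n(Y_{\rm reg})$ contains $R_n(X)$. It is finitely generated, by Theorem~\ref{bochner} and Hilbert's theorem on invariants. Since $Y$ is terminal, $\sigma$ vanishes along every exceptional divisor. So every element of $R_n(Y_{\rm reg})$ becomes regular on $X$ after multiplication by a power of $\sigma$, and the two rings agree once $\sigma$ is inverted.
\end{proof}

This proposition is not used below. We now compute the conditions imposed by the exceptional divisors in the case we need.

Let $A=V/\Lambda$ be an abelian variety. Let $G$ be a finite group of automorphisms of the variety $A$ with $g^2=1$ for all $g\in G$, and let $X$ be a resolution of $A/G$. Tensors on $A$ have constant coefficients, so pulling back gives
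$$
R_N(X)\subseteq\C[V^N]^G .
$$
For $g\in G$, write $V=V_g^+\oplus V_g^-$ for the eigenspaces of its linear part. As $G$ is abelian, $V$ is the sum of its character spaces $V_\chi$. Put $L=\prod_\chi\GL(V_\chi)$.

We call $f\in\C[V^N]$ \emph{multihomogeneous} if it is homogeneous in the variables of each $V_\chi^N$. Such an $f$ is homogeneous in the variables of $(V_g^-)^N$, and we denote this degree by $k_g(f)$. For arbitrary $f\neq0$ put
$$
d_g(f):=\deg_\tau f(v_1+\tau c_1\xi,\ \dots,\ v_N+\tau c_N\xi),
$$
where $v_\alpha\in V$, $c_\alpha\in\C$ and $\xi\in V_g^-$ are treated as indeterminates. Both $k_g$ and $d_g$ are additive on products and invariant under $L$.

The next lemma is a criterion of Reid--Tai type \cite{Tai}. Extension criteria for more general tensors on finite quotients appear in the work of Freitag and Weissauer on Siegel modular varieties, see \cite{Wei}. We need a condition that is both necessary and sufficient, so we give the proof.

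\begin{lem}\label{extension}
A polynomial $f\in\C[V^N]^G$ belongs to $R_N(X)$ if and only if each of its non-zero multihomogeneous components $f'$ satisfies
\begin{equation}\label{criterion}
2\,d_g(f')\leq k_g(f')
\end{equation}
for every $g\neq1$ that has a fixed point on $A$. In particular $R_N(X)$ is stable under $L$.
\end{lem}

\begin{proof}
Suppose first that $f$ is multihomogeneous and satisfies \eqref{criterion}. It descends to a rational tensor on $X$, and we must check that this tensor has no pole along a prime divisor $D\subset X$.

Let $X'$ be the normalisation of $X$ in $\C(A)$, so that $X=X'/G$. Let $q$ be a general point of a divisor of $X'$ lying over $D$. Then $X'$ is smooth at $q$, the equivariant map $X'\dashrightarrow A$ is defined at $q$, and the stabiliser of $q$ is the inertia group of the divisor, which is cyclic. If this group is trivial, then $X'\to X$ is \'etale at $q$ and there is nothing to prove.

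Otherwise the stabiliser is $\{1,g\}$. Choose local analytic coordinates $(s,y)$ at $q$ with $g(s,y)=(-s,y)$. Then $t=s^2$ and $y$ are coordinates on $X$. The image of $q$ in $A$ is fixed by $g$. In linear coordinates centred at this image, equivariance shows that the map to $A$ has the form
$$
z^+=a(t,y),\qquad z^-=s\,b(t,y),
$$
with $a$ and $b$ holomorphic and taking values in $V_g^+$ and $V_g^-$. Hence $dz^-=s\,\bigl(db+b\,\tfrac{dt}{2t}\bigr)$. The value of our tensor on tangent vectors $w_1,\dots,w_N$ of $X$ is therefore
$$
t^{k_g(f)/2}\, f\Bigl(\bigl(da(w_\alpha)+db(w_\alpha)+\tfrac1{2t}\,dt(w_\alpha)\,b\bigr)_{1\leq\alpha\leq N}\Bigr).
$$
Here $k_g(f)$ is even because $f$ is invariant. The second factor is a polynomial in $1/t$ of degree at most $d_g(f)$ with holomorphic coefficients. So the product is holomorphic.

Conversely, let $f\in R_N(X)$ and let $g\neq1$ have a fixed point. Blow up the fixed locus of $g$ in $A$ and divide by $g$. The result is a nonsingular projective variety dominating $X$, so $f$ is regular on it. Choose a basis of $V_g^-$. Over a neighbourhood of a fixed point, this variety has a chart with coordinates $(t,y,z^+)$, where
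$$
z^-=s\,\xi(y),\qquad \xi(y)=(1,y_2,\dots,y_e),\qquad t=s^2,\qquad e=\dim V^-_g .
$$
For tangent vectors $w_\alpha$ in this chart put
$$
c_\alpha=\tfrac12dt(w_\alpha),\qquad \eta_\alpha=dz^+(w_\alpha)+d\xi(w_\alpha).
$$
The $c_\alpha$ are arbitrary scalars. Independently of them, the $\eta_\alpha$ are arbitrary vectors of the hyperplane $V'\subset V$ on which the first coordinate of $V_g^-$ vanishes.

Write $f=\sum_kf_k$ according to the degree in $(V_g^-)^N$, and expand
$$
f_k(\eta_1+c_1\xi(y),\dots,\eta_N+c_N\xi(y))=\sum_jF_{k,j}(y,\eta,c),
$$
with $F_{k,j}$ homogeneous of degree $j$ in $c$. In the chart, our tensor is $\sum_{k,j}t^{k/2-j}F_{k,j}$. The exponent of $t$ and the degree in $c$ together determine $(k,j)$, so these terms cannot cancel. Thus $F_{k,j}=0$ for $j>k/2$.

Any $v_\alpha\in V$ can be written as $\eta_\alpha+b_\alpha\xi(y)$ with $\eta_\alpha\in V'$ and $b_\alpha\in\C$. Then
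$$
f_k\bigl((v_\alpha+\tau c_\alpha\xi(y))_\alpha\bigr)=\sum_{j\leq k/2}F_{k,j}(y,\eta,b+\tau c)
$$
has degree at most $k/2$ in $\tau$. The multiples of the vectors $\xi(y)$ are dense in $V_g^-$, so $d_g(f_k)\leq k/2$. Finally, the polynomials with $d_g\leq k/2$, together with $0$, form an $L$-stable vector space. This space therefore contains every multihomogeneous component of $f_k$, which gives \eqref{criterion}.
\end{proof}

The invariants of $X$ that we need are given by standard arguments.

\begin{lem}\label{invariants}
Assume that $G$ fixes the origin of $A$.

(i). If $\dim V_g^-\geq2$ for all $g\neq1$, then $\kappa(X)=0$.

(ii). If the subgroups $\Lambda\cap V_g^-$ generate $\Lambda$, then $X$ is simply connected.

(iii). If $-1\in G$, then $\chi(X,\sO_X)=2^{\dim A}/|G|$.
\end{lem}

\begin{proof}
For (i), take $N=\dim A$ and $f=\det^2$. A determinant has degree at most one in $\tau$ under a rank one perturbation. So $d_g(f)\leq2$, while $k_g(f)=2\dim V_g^-\geq4$. By Lemma~\ref{extension}, $f$ is a section of $2K_X$. On the other hand $\kappa(X)\leq\kappa(A)=0$.

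For (ii), recall that resolving quotient singularities does not change the fundamental group \cite[Thm.~7.8]{Kol}. By \cite{Arm}, $\pi_1(A/G)$ is the quotient of $\Lambda\rtimes G$ by the subgroup generated by the elements having a fixed point in $V$. That subgroup contains $G$. For $\lambda\in\Lambda\cap V_g^-$ it also contains the map $v\mapsto gv+\lambda$, which fixes $\lambda/2$. It is therefore the whole group.

For (iii), quotient singularities are rational, so $H^q(X,\sO_X)=H^q(A,\sO_A)^G$. This gives
$$
\chi(X,\sO_X)=\frac1{|G|}\sum_{g\in G}\det(1-g\,|\,V),
$$
and only $g=-1$ contributes to the sum.
\end{proof}

\section{The cotangent algebra and plane curves}

Fix an elliptic curve $E$ and an integer $r\geq2$, and let
$$
A=E\times\prod_{i=1}^r\,(E\times E^3).
$$
Let $g_i$ act by $-1$ on the first factor $E$ and on the $i$-th factor $E\times E^3$, and trivially on the others. These involutions generate a group $G\cong(\Z/2)^r$. We define $X_r$ to be a projective resolution of $A/G$.

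For $S\subseteq\{1,\dots,r\}$ put $g_S=\prod_{i\in S}g_i$, and let $\epsilon_S\in\{0,1\}$ be the parity of $|S|$. The element $g_S$ acts by $-1$ on the factors indexed by $S$, and it acts by $-1$ on the first factor exactly when $\epsilon_S=1$. Every $g_S$ fixes the origin. We abbreviate $d_{g_S}$ to $d_S$.

Take $N=3$ and regard a point of $V^3$ as a matrix with $4r+1$ rows and three columns. Call its first row $x$. In the $i$-th group of four rows, call the first row $p_i$, and call the remaining $3\times3$ matrix $B_i$. With $c=(c_1,c_2,c_3)$, the substitution defining $d_S$ reads
$$
x\mapsto x+\epsilon_S\,\tau\xi_0c,\qquad p_i\mapsto p_i+\tau\xi_ic,\qquad B_i\mapsto B_i+\tau\beta_ic\qquad(i\in S),
$$
where the $\xi_i$ are scalars and the $\beta_i$ are column vectors.

The group $H=\SL_3(\C)^r$ acts by left multiplication on the matrices $B_i$. It is a subgroup of $L$. So by Lemma~\ref{extension} it acts on $R_3(X_r)$, although it does not act on $X_r$. Setting $\delta_i=\det B_i$, we have
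$$
\C[V^3]^H=P[\delta_1,\dots,\delta_r].
$$
The torus scaling $x$, each $p_i$ and each $B_i$ separately also lies in $L$, and it commutes with $H$. Hence $R_3(X_r)^H$ is spanned by elements
$$
\varphi\,\delta^l=\varphi\,\delta_1^{l_1}\cdots\delta_r^{l_r},
$$
where $\varphi\in P$ is non-zero and homogeneous in each of the vectors $x,p_1,\dots,p_r$. We call such a $\varphi$ a \emph{form}, and we write $(k;k_1,\dots,k_r)$ for its degrees.

The link with plane curves is the following observation.

\begin{lem}\label{multiplicity}
For every form $\varphi$ we have
$$
d_{\{i\}}(\varphi)=k+k_i-m_i(\varphi)\qquad\text{and}\qquad m_i(\varphi)\leq\min(k,k_i).
$$
\end{lem}

\begin{proof}
Put $m=m_i(\varphi)$, and omit the variables $p_j$ with $j\neq i$ from the notation. By the definition of multiplicity,
$$
\varphi(p_i+w,p_i)=\varphi_m(w,p_i)+\text{terms of higher degree in }w,
$$
where $\varphi_m\neq0$ is homogeneous of degree $m$ in $w$. By homogeneity,
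$$
\varphi(x+\tau\xi_0c,\ p_i+\tau\xi_ic)=(\tau\xi_0)^k(\tau\xi_i)^{k_i}\,\varphi\Bigl(c+\frac{x}{\tau\xi_0},\ c+\frac{p_i}{\tau\xi_i}\Bigr).
$$
The last factor equals $\tau^{-m}\varphi_m(x/\xi_0-p_i/\xi_i,\,c)+O(\tau^{-m-1})$, and its leading coefficient is not identically zero. This proves the equality.

Specialising to $\xi_i=0$ shows that $d_{\{i\}}(\varphi)\geq k$, and specialising to $\xi_0=0$ shows that $d_{\{i\}}(\varphi)\geq k_i$. This gives the inequality.
\end{proof}

Theorem~\ref{general} will follow from the next proposition.

\begin{prop}\label{description}
Let $\varphi$ be a form. Then $\varphi\,\delta^l$ belongs to $R_3(X_r)$ if and only if, for every $i$,
$$
l_i\equiv k+k_i\pmod 2\qquad\text{and}\qquad l_i\geq k+k_i-2m_i(\varphi).
$$
\end{prop}

\begin{proof}
For $i\in S$ we have $k_{g_S}(\delta_i)=3$ and $d_S(\delta_i)=1$. For $i\notin S$ both numbers are zero. Therefore
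$$
k_{g_S}(\varphi\,\delta^l)=\epsilon_Sk+\sum_{i\in S}(k_i+3l_i),\qquad
d_S(\varphi\,\delta^l)=d_S(\varphi)+\sum_{i\in S}l_i .
$$
In particular the congruences in the statement say exactly that $\varphi\,\delta^l$ is $G$-invariant. Granting this, Lemma~\ref{extension} says that $\varphi\,\delta^l\in R_3(X_r)$ if and only if
\begin{equation}\label{allS}
2\,d_S(\varphi)\leq\epsilon_Sk+\sum_{i\in S}(k_i+l_i)\qquad\text{for all }S\neq\emptyset.
\end{equation}
By Lemma~\ref{multiplicity}, the case $S=\{i\}$ is the inequality $l_i\geq k+k_i-2m_i(\varphi)$. So the stated conditions are necessary. For sufficiency we have to see that larger sets $S$ impose nothing new.

\begin{claim}\label{claim}
For every form $\varphi$ and every $S\neq\emptyset$,
$$
d_S(\varphi)\leq\Bigl\lceil\frac{|S|}2\Bigr\rceil k+\sum_{i\in S}\bigl(k_i-m_i(\varphi)\bigr).
$$
\end{claim}

We postpone the proof. If $l_i\geq k+k_i-2m_i(\varphi)$ for all $i$, then the right hand side of \eqref{allS} is at least
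$$
(\epsilon_S+|S|)\,k+2\sum_{i\in S}\bigl(k_i-m_i(\varphi)\bigr).
$$
This is twice the bound in the claim, so \eqref{allS} holds.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim}]
Both sides are additive on products, and the irreducible factors of a form are forms. So we may assume that $\varphi$ is irreducible. Write $m_i=m_i(\varphi)$.

Suppose first that $m_i+m_j>k$ for some $i\neq j$. By B\'ezout's theorem, the plane curve defined by $\varphi$ over $\C(p_1,\dots,p_r)$ contains the line through $[p_i]$ and $[p_j]$. By Gauss' lemma, $\varphi$ is then a scalar multiple of the irreducible polynomial $\det(x,p_i,p_j)$. For this form $k=1$ and $k_h=m_h$ for all $h$, so the right hand side equals $\lceil|S|/2\rceil\geq1$. The left hand side is at most $1$, because the substitution changes the matrix with rows $x,p_i,p_j$ by a matrix of rank at most one.

Suppose now that $m_i+m_j\leq k$ for all $i\neq j$. Grouping the indices in pairs, we obtain
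$$
\sum_{j\in S'}m_j\leq\frac{|S'|}2\,k\qquad\text{whenever $|S'|$ is even.}
$$
If $|S|$ is even, the substitution does not move $x$. Hence $d_S(\varphi)\leq\sum_{j\in S}k_j$, and we conclude by taking $S'=S$.

If $|S|$ is odd, choose $i\in S$ and put $S'=S\setminus\{i\}$. First substitute for $x$ and $p_i$. This gives a polynomial of degree $d_{\{i\}}(\varphi)$ in $\tau$, whose coefficients have degree $k_j$ in $p_j$ for each $j\in S'$. Substituting for these $p_j$ raises the degree in $\tau$ by at most $\sum_{j\in S'}k_j$. By Lemma~\ref{multiplicity},
$$
d_S(\varphi)\leq k-m_i+\sum_{j\in S}k_j
\leq\Bigl(1+\frac{|S'|}2\Bigr)k+\sum_{j\in S}(k_j-m_j),
$$
as required.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{general}]
Every $g_S\neq1$ acts by $-1$ on at least five of the elliptic curves in the product $A$. Each of these curves is negated by some $g_i$. If $r$ is odd, then $g_1\cdots g_r=-1$. The assertions about $\kappa$, $\pi_1$ and $\chi$ therefore follow from Lemma~\ref{invariants}.

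Consider the ring homomorphism $P[u^{\pm1}]\to P[\delta^{\pm1}]$ given by
$$
x\mapsto\delta_1\cdots\delta_r\,x,\qquad p_i\mapsto\delta_i\,p_i,\qquad u_i\mapsto\delta_i^{-2}.
$$
It is injective, since it sends distinct monomials to distinct monomials. For a form $\varphi$ it sends $\varphi\,u^a$ to $\varphi\,\delta^l$, where $l_i=k+k_i-2a_i$.

The loci $x\wedge p_i=0$ are invariant under scaling each vector separately. So $\sN_r$ is spanned by the elements $\varphi\,u^a$ with $\varphi$ a form and $a_i\leq m_i(\varphi)$ for all $i$. The corresponding exponents $l_i$ are non-negative by Lemma~\ref{multiplicity}, and they are exactly those allowed by Proposition~\ref{description}. Hence $\sN_r$ is mapped isomorphically onto $R_3(X_r)^H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first recall the argument of Nagata and Mukai showing that $\sN_9$ is not finitely generated. Grade $\sN_9$ by the pairs $(k,a)\in\Z^{10}$, where $k$ is the degree in $x$. Let $\Sigma$ be the monoid of degrees of non-zero homogeneous elements. If $\sN_9$ were finitely generated, $\Sigma$ would be too.

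For fixed $(k,a)$, the condition that a plane curve of degree $k$ have multiplicity at least $a_i$ at $[p_i]$ for all $i$ is a system of linear equations whose coefficients are polynomials in the $p_i$. We have $(k,a)\in\Sigma$ if and only if this system has a non-zero solution over $\C(p_1,\dots,p_9)$.

Choose nine very general points of $\PP^2$, so that each of these countably many systems has its generic rank. Let $Z$ be the blow-up of these points, with exceptional curves $e_i$, and let $h$ be the pull-back of a line. Then
$$
\Sigma=\Bigl\{(k,a)\ \Bigm|\ kh-\sum a_ie_i\text{ is an effective class on }Z\Bigr\}.
$$
The surface $Z$ contains infinitely many irreducible curves of self-intersection $-1$, by \cite{Na60} (see also \cite[Ex.~V.4.15]{Har}). Such a curve is the only member of its linear system, so its class is not a sum of two non-zero effective classes. All these classes must belong to any generating set of $\Sigma$. Thus $\sN_9$ is not finitely generated.

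The invariants of a reductive group acting algebraically on a finitely generated $\C$-algebra are finitely generated. By Theorem~\ref{general}, $R_3(X_9)$ is therefore not finitely generated, and neither is $\Omega(X_9)$. The variety $X_9$ has dimension $37$, is simply connected, and has $\kappa=0$ and $\chi(\sO)=2^{28}$. This proves (ii).

For (i), take $X=X_9\times E^{n-37}$. The projection to $X_9$ has a section, so $R_3(X_9)$ is a quotient of $R_3(X)$. Hence $R_3(X)$ is not finitely generated either.
\end{proof}

\begin{rem}[Young diagrams with two rows]\label{tworows}
In the setting of Lemma~\ref{extension}, Cauchy's formula decomposes $\C[(V_g^-)^N]$ into pairwise non-isomorphic irreducible representations of $\GL(V_g^-)\times\GL_N$. They are indexed by partitions $\lambda$ with at most $N$ rows, and the filtration by $d_g$ is stable under this group. The highest weight vector for $\lambda$ is a product of $\lambda_1$ minors, each with $d_g=1$. So \eqref{criterion} allows exactly the partitions with $2\lambda_1\leq|\lambda|$.

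For $N=2$ this means $\lambda_1=\lambda_2$, that is, invariance under ${\rm SU}(2)$ acting on $(V_g^-)^2$. Hence $R_2(X)$ is the ring of invariants of the group generated by $G$ and these copies of ${\rm SU}(2)$. This group preserves a Hermitian metric on $V^2$, so $R_2(X)$ is finitely generated. For $N=3$ the inequality can be strict. The determinants $\delta_i$ satisfy it strictly, and this is what allows them to cancel the poles of the forms $\varphi$.
\end{rem}

\begin{rem}
The last step in the proof of Theorem~\ref{main} applies to $X_9\times Y$ for any nonsingular projective $Y$. So finite generation fails for every value of the Kodaira dimension, including $-\infty$. We have not tried to make the dimension $37$ minimal.
\end{rem}

\section{Appendix: The order of the fundamental group}

We use the following two results of Campana.

\begin{thm}[\protect{cf.~\cite[Prop.~3.10 and Cor.~5.3]{Ca95}}]\label{campana}
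Let $X$ be a nonsingular projective variety.

(i). If $\kappa(X)=0$ and $X$ has a good minimal model, then $\kappa^+(X)=0$.

(ii). If $\kappa^+(X)=0$ and $\chi(X,\sO_X)\neq0$, then $\pi_1(X)$ is finite.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{order}]
By Theorems~\ref{gmm} and~\ref{campana}, the universal cover $\widetilde X$ is projective and $\kappa^+(\widetilde X)=0$. Let $\sF\subseteq\Omega^p_{\widetilde X}$ be the subsheaf generated by global sections, let $\rho$ be its rank, and choose $\rho$ generically independent sections. By Cramer's rule, any other section is a combination of these whose coefficients are ratios of sections of $\det\sF$. Since $h^0(\det\sF)\leq1$, the coefficients are constant. Thus $h^0(\widetilde X,\Omega^p_{\widetilde X})\leq\binom np$, and Hodge symmetry gives
$$
|\pi_1(X)|\leq|\pi_1(X)|\cdot|\chi(X,\sO_X)|=|\chi(\widetilde X,\sO_{\widetilde X})|\leq2^{n-1}.
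$$

To attain the bound, choose a point $\varepsilon\in E$ of order two. Let $a\in(\Z/2)^n$ act on $E^n$ by
$$
z_i\longmapsto(-1)^{a_i}z_i+a_{i+1}\varepsilon,
$$
with indices taken modulo $n$. This is a group action because $-\varepsilon=\varepsilon$. Put $\iota=(1,\dots,1)$. If $a$ is neither $0$ nor $\iota$, there is an index $i$ with $a_i=0$ and $a_{i+1}=1$. Then $a$ translates the $i$-th factor by $\varepsilon$ and has no fixed point.

The involution $\iota$ is conjugate to $-1$ by a translation. Let $K$ be the Kummer manifold obtained by blowing up its fixed points and dividing by $\iota$. By Lemma~\ref{invariants}, $K$ is simply connected, with $\kappa(K)=0$ and $\chi(K,\sO_K)=2^{n-1}$. The group $(\Z/2)^n/\langle\iota\rangle$ acts on $K$. It acts freely, since a fixed point of the class of $a$ would give a fixed point of $a$ or of $a+\iota$ on $E^n$. The quotient $X$ is a nonsingular projective variety of dimension $n$ with
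$$
\kappa(X)=0,\qquad\chi(X,\sO_X)=1,\qquad\pi_1(X)\cong(\Z/2)^{n-1}.
$$
For $n=2$ this is the classical Enriques quotient of the Kummer surface of a product of elliptic curves.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Arm68]{Arm}
M.~A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

\bibitem[BCHM10]{BCHM}
Caucher Birkar, Paolo Cascini, Christopher D. Hacon and James McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Cam95]{Ca95}
Fr\'ed\'eric Campana, \emph{Fundamental group and positivity of cotangent bundles of compact K\"ahler manifolds}, J. Algebraic Geom. \textbf{4} (1995), 487--502.

\bibitem[Cam22]{Ca22}
Fr\'ed\'eric Campana, \emph{Numerical and Kodaira dimensions of cotangent bundles}, arXiv:2203.03273.

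\bibitem[GGK19]{GGK}
Daniel Greb, Henri Guenancia and Stefan Kebekus, \emph{Klt varieties with trivial canonical class: holonomy, differential forms, and fundamental groups}, Geom. Topol. \textbf{23} (2019), 2051--2124.

\bibitem[Har77]{Har}
Robin Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Math., vol.~52, Springer, 1977.

\bibitem[HJL26]{HJL}
Zhengyu Hu, Yunkai Ji and Kefeng Liu, \emph{Log abundance via pluricanonical nonvanishing}, arXiv:2612.25116.

\bibitem[Kol93]{Kol}
J\'anos Koll\'ar, \emph{Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. \textbf{113} (1993), 177--215.

\bibitem[KL09]{KL}
J\'anos Koll\'ar and Michael Larsen, \emph{Quotients of Calabi--Yau varieties}, Algebra, arithmetic, and geometry: in honor of Yu.~I. Manin, Vol.~II, Progr. Math., vol.~270, Birkh\"auser, 2009, pp.~179--211.

\bibitem[Muk04]{Muk}
Shigeru Mukai, \emph{Geometric realization of $T$-shaped root systems and counterexamples to Hilbert's fourteenth problem}, Algebraic transformation groups and algebraic varieties, Encyclopaedia Math. Sci., vol.~132, Springer, 2004, pp.~123--129.

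\bibitem[Nag59]{Na59}
Masayoshi Nagata, \emph{On the 14-th problem of Hilbert}, Amer. J. Math. \textbf{81} (1959), 766--772.

\bibitem[Nag60]{Na60}
Masayoshi Nagata, \emph{On rational surfaces, II}, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. \textbf{33} (1960), 271--293.

\bibitem[OAI26]{OAI}
OpenAI, \emph{Log abundance in characteristic zero}, preprint, September 2026, github.com/openai/math.

\bibitem[Tai82]{Tai}
Yung-Sheng Tai, \emph{On the Kodaira dimension of the moduli space of abelian varieties}, Invent. Math. \textbf{68} (1982), 425--439.

\bibitem[Taj13]{Taj}
Behrouz Taji, \emph{Birational positivity in dimension $4$}, with an appendix by Fr\'ed\'eric Campana, arXiv:1304.6686.

\bibitem[Uen75]{Uen}
Kenji Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math., vol.~439, Springer, 1975.

\bibitem[Wei86]{Wei}
Rainer Weissauer, \emph{Untervariet\"aten der Siegelschen Modulmannigfaltigkeiten von allgemeinem Typ}, Math. Ann. \textbf{275} (1986), 207--220.

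\bibitem[Yau77]{Yau}
Shing-Tung Yau, \emph{Calabi's conjecture and some new results in algebraic geometry}, Proc. Natl. Acad. Sci. USA \textbf{74} (1977), 1798--1799.

\end{thebibliography}

\end{document}
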